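\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Strip}{\mathsf{Strip}}
\newcommand{\HS}{\mathsf{H}}
\newcommand{\sfE}{\mathsf{E}}

\title{Improved bounds for distinct distances between a line and a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $n$ well-spaced points on a line and $n$ well-spaced points in a strip around a second line, neither parallel nor orthogonal to the first, span $\Omega(n^{3/2})$ distinct distances. This improves the bound $\Omega(n^{22/15-\eps})$ of Das and Sheffer, and matches the bound of Solymosi and Zahl for two lines.

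For $2\le m\le\sqrt n$ well-spaced points on the line and $n$ arbitrary points in the strip, we show that the minimum number of distances is $\Theta(m\sqrt n)$. We also show that the analogue for strips of Elekes's conjectured bound $n^{2-\eps}$ is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Erd\H{o}s \cite{Erd46} asked how few distinct distances can be determined by $n$ points in the plane. His lattice construction has $O(n/\sqrt{\log n})$ distances, and Guth and Katz \cite{GK15} proved the almost matching lower bound $\Omega(n/\log n)$. Much larger gaps remain in bipartite versions of the question. These concern the size of
\[\Delta(\cP_1,\cP_2)=\{|ap| : a\in\cP_1,\ p\in\cP_2\},\]
where $\cP_1$ is a set of $m$ points, $\cP_2$ is a set of $n$ points, and $|ap|$ is the Euclidean distance.

A problem of Purdy places $\cP_1$ on a line $\ell_1$ and $\cP_2$ on a line $\ell_2$. Parallel and orthogonal lines allow $O(m+n)$ distances, so throughout the paper we fix two lines that are neither. The lower bounds for such lines developed as follows.
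\begin{itemize}
\item For $m=n$, Elekes and R\'onyai \cite{ER00} proved a superlinear bound. Elekes \cite{Ele99} obtained $\Omega(n^{5/4})$ and conjectured $\Omega(n^{2-\eps})$ for every $\eps>0$.
\item Sharir, Sheffer, and Solymosi \cite{SSS13} raised the exponent to $4/3$.
\item Solymosi and Zahl \cite{SZ24} raised it to $3/2$. For general $m$ and $n$ their bound is
\begin{equation}\label{eq:sz}
|\Delta(\cP_1,\cP_2)|=\Omega(\min\{m^{3/4}n^{3/4},\,m^2,\,n^2\}).
\end{equation}
Their \emph{proximity} technique counts only those coincidences $|ap|=|bq|$ in which $a$ is near $b$ and $p$ is near $q$.
\end{itemize}

Das and Sheffer \cite{DS25} replaced the second line by a strip. Let $\Strip_w(\gamma)$ be the set of points within distance $w$ of a curve $\gamma$, and call a set \emph{$u$-spaced} if its pairwise distances are at least $u$. For fixed $u,w>0$, they proved that $u$-spaced sets $\cP_1\subseteq\ell_1$ and $\cP_2\subseteq\Strip_w(\ell_2)$ satisfy
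\begin{equation}\label{eq:ds}
|\Delta(\cP_1,\cP_2)|=\Omega(\min\{m^{14/15}n^{8/15-\eps},\,m^{3/4}n^{3/4},\,m^2,\,n^2\}).
\end{equation}
Some spacing is needed for the strip to be a restriction at all, since any configuration can be shrunk.

For $m=n$, the exponent in \eqref{eq:ds} is $22/15$. The loss relative to \eqref{eq:sz} comes from an incidence problem for a three-parameter family of hyperbolas, which also appears in work of Bruner and Sharir \cite{BS18}. Chan and Zheng \cite{CZ26} recently improved the corresponding incidence bound for circles. Even if it were extended to hyperbolas, their bound would bring the argument of \cite{DS25} only to the exponent $90/61<3/2$.

\subsection{Our main results}

We remove this loss in the balanced case, improve \eqref{eq:ds} in a wide range of unbalanced cases, and weaken the spacing hypothesis on $\cP_2$.

\begin{theorem}\label{thm:main}
Fix $u,w>0$. Let $\cP_1\subseteq\ell_1$ be a $u$-spaced set of $m\ge2$ points, and let $\cP_2\subseteq\Strip_w(\ell_2)$ be a set of $n$ points.
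\begin{enumerate}[(a)]
\item If $m\le n^{1/2}$, then $|\Delta(\cP_1,\cP_2)|=\Omega(mn^{1/2})$.
\item Suppose that $\cP_2$ is $u$-spaced, or that no two of its points lie on a line orthogonal to $\ell_1$. Then for every $\eps>0$,
\[|\Delta(\cP_1,\cP_2)|=\Omega(\min\{mn^{1/2}+m^{14/13}n^{6/13-\eps},\ m^{3/4}n^{3/4},\ n^2\}).\]
In particular, if $m=n$ then $|\Delta(\cP_1,\cP_2)|=\Omega(n^{3/2})$.
\end{enumerate}
The implicit constants depend only on $\eps$, $u$, $w$, and the angle between the lines.
\end{theorem}

The table compares the two results, ignoring factors of $n^\eps$. For $m\ge n^{13/11}$ they agree.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
Range & Das--Sheffer & Theorem \ref{thm:main}\\ \hline
$2\le m\le n^{1/2}$ & $m^2$ & $mn^{1/2}$\\
$n^{1/2}\le m\le n^{15/17}$ & $m^{14/15}n^{8/15}$ & $m^{14/13}n^{6/13}$\\
$n^{15/17}\le m\le n^{13/11}$ & $m^{14/15}n^{8/15}$ & $m^{3/4}n^{3/4}$
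\end{tabular}
\end{center}

We complement these bounds with three constructions.

\begin{theorem}\label{thm:constructions}
Fix $u,w>0$. There are sets $\cP_1\subseteq\ell_1$ and $\cP_2\subseteq\Strip_w(\ell_2)$ of sizes $m$ and $n$ with each of the following properties.
\begin{enumerate}[(a)]
\item For all $m\le n^{1/2}$: the set $\cP_1$ is $u$-spaced and $|\Delta(\cP_1,\cP_2)|=O(mn^{1/2})$.
\item For all $m\le n$: both sets are $u$-spaced and $|\Delta(\cP_1,\cP_2)|=O(m^{3/2}n^{1/2})$.
\item For infinitely many $m=n$: both sets are $u$-spaced and $|\Delta(\cP_1,\cP_2)|=O(n^{2-c})$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

Part (a) shows that Theorem \ref{thm:main}(a) is optimal up to the constant. Part (b) shows that the factor $n^{1/2}$ remains optimal for bounded $m$ when both sets are spaced. Here strips differ from lines, since $n$ points on $\ell_2$ always give at least $n/2$ distances. Part (c) refutes the analogue of Elekes's conjecture for strips. It adapts Pohoata's counterexample \cite{Poh26} to the corresponding conjecture for polynomials.

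We do not determine the exponent in the balanced case, which now lies between $3/2$ and $2-c$. We also do not recover \eqref{eq:sz} for strips when $m=n^\alpha$ with $1/2<\alpha<15/17$.

\subsection{A statement for nonlinear strips}

Take $\ell_1$ to be the $x$-axis, and write $p=(p_x,p_y)$. For a continuous function $f:\RR\to\RR$, define the \emph{horizontal strip}
\[\HS_w(f)=\{p\in\RR^2: |p_x-f(p_y)|\le w\}.\]
We use two conditions on $f$.
\begin{itemize}
\item We call $f$ \emph{$k$-tame} if, for every closed disc $B$ centered on the $x$-axis, the set $\{y:(f(y),y)\in B\}$ is a union of at most $k$ intervals (possibly single points).
\item We call $f$ \emph{$k$-algebraic} if the curve $\{(f(y),y):y\in\RR\}$ lies in the zero set $\cZ(g)$ of a nonzero polynomial $g$ of degree at most $k$.
\end{itemize}

\begin{theorem}\label{thm:curves}
Let $f$ be continuous and $k$-tame. Let $\cP_1$ be a $u$-spaced set of $m\ge 2$ points on the $x$-axis, and let $\cP_2\subseteq\HS_w(f)$ be a set of $n$ points.
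\begin{enumerate}[(a)]
\item We have $|\Delta(\cP_1,\cP_2)|=\Omega(\min\{mn^{1/2},n\})$.
\item If the points of $\cP_2$ have distinct $x$-coordinates, then
\[|\Delta(\cP_1,\cP_2)|=\Omega(\min\{mn^{1/2},\,m^{1/2}n\}).\]
\item If in addition $f$ is $k$-algebraic, then for every $\eps>0$,
\[|\Delta(\cP_1,\cP_2)|=\Omega(\min\{m^{14/13}n^{6/13-\eps},\,m^{3/4}n^{3/4},\,n^2\}).\]
\end{enumerate}
The implicit constants depend only on $u$, $w$, $k$, and $\eps$.
\end{theorem}

Das and Sheffer also prove \eqref{eq:ds} for spaced sets with distinct $x$-coordinates in strips around curves, assuming that $f$ is Lipschitz and \emph{$k$-nice}. The latter means that for every $\delta\ge 0$, each of the two functions $f(y)\pm\sqrt{\delta^2-y^2}$ is monotone on every part of some partition of $[-\delta,\delta]$ into $k$ sets. The next claim shows that Theorem \ref{thm:curves} covers all of these strips. In particular, it gives the bound $\Omega(n^{3/2})$ for each of them when $m=n$.

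\begin{claim}
A continuous function $f$ that is $k$-nice or $k$-algebraic is $2k$-tame. If $f$ is $s$-Lipschitz, then $\Strip_w(\{(f(y),y):y\in\RR\})\subseteq\HS_{(1+s)w}(f)$.
\end{claim}

\begin{proof}
Let $B$ have center $(a,0)$ and radius $\delta>0$, and let $S=\{y:(f(y),y)\in B\}$.

Suppose that $f$ is $k$-nice, and put $\varphi^\pm(y)=f(y)\pm\sqrt{\delta^2-y^2}$. Then $S=\{\varphi^+\ge a\}\cap\{\varphi^-\le a\}$. If $\{\varphi^+\ge a\}$ had more than $k$ components, then by continuity $\varphi^+$ would take every value slightly below $a$ at least $2k>k$ times. Each such value would be taken twice on one part of the partition. This is impossible, because a monotone function takes only countably many values twice. The same argument applies to $\{\varphi^-\le a\}$, so $S$ is a union of at most $2k$ intervals.

Suppose that $f$ is $k$-algebraic. Let $g_1$ be $g$ with all factors defining the circle $\partial B$ removed. If $y$ is a boundary point of $S$, then $(f(y),y)$ lies on $\partial B$ and is a limit of points of $\cZ(g)\setminus B$. So it lies in $\partial B\cap\cZ(g_1)$, and B\'ezout's theorem allows at most $2k$ such points.

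Finally, if $f$ is $s$-Lipschitz and $p$ is within $w$ of $(f(y),y)$, then $|p_x-f(p_y)|\le w+s|y-p_y|\le(1+s)w$.
\end{proof}

\subsection{Overview}

We first deduce Theorem \ref{thm:main} from Theorem \ref{thm:curves}. A strip around $\ell_2$ is a horizontal strip for a linear function, which is $1$-tame and $1$-algebraic. This gives part (a). A $u$-spaced subset of the strip has $O(1)$ points on each vertical line, so for part (b) we may pass to a constant fraction of $\cP_2$ with distinct $x$-coordinates. For $m\le n$, add the bounds of Theorem \ref{thm:curves}(b) and (c). For $m\ge n$, use (c) with $\eps\le1/26$, in which case its first term is at least its second.

We use the following conventions in the proof of Theorem \ref{thm:curves}. After reflecting and discarding at most half of $\cP_2$, we assume that $p_y\ge0$ for all $p\in\cP_2$. We identify the points of $\cP_1$ with real numbers, and write $\Delta=\Delta(\cP_1,\cP_2)$ and $D=|\Delta|$. The number of incidences between a point set $\Pi$ and a set of curves $\Gamma$ is denoted by $\cI(\Pi,\Gamma)$.

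Section \ref{sec:blocks} proves a lemma on blocks of consecutive points, which takes the place of the monotone lists of \cite{DS25}. Section \ref{sec:matching} proves parts (a) and (b) of Theorem \ref{thm:curves}. For (b) we use curves in the plane of pairs of distances, as in \cite{ER00,Ele99}, but only for a matching of neighboring points of $\cP_2$. Counting with neighboring elements is a familiar device in sumset problems; see \cite{RSSS}.

Section \ref{sec:partition} proves part (c). We set up the incidence problem of \cite{DS25}, and then exploit the fact that its hyperbolas are close to a \emph{two}-parameter family. Section \ref{sec:constructions} proves Theorem \ref{thm:constructions}.

\section{The main ingredient}\label{sec:blocks}

Sort $\cP_1$ in increasing order and $\cP_2$ by $y$-coordinate, breaking ties arbitrarily. A \emph{block} is a nonempty set of consecutive points. We say that a number $\delta\ge0$ \emph{meets} a pair of blocks $I\subseteq\cP_1$ and $J\subseteq\cP_2$ if there are $a\in I$ and $p,q\in J$, possibly equal, with $|ap|\le\delta\le|aq|$.

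\begin{lemma}\label{lem:blocks}
Partition $\cP_1$ into $r_1$ blocks and $\cP_2$ into $r_2$ blocks. Then every $\delta\ge0$ meets $O(r_1+r_2)$ pairs of blocks.
\end{lemma}

The idea is that moving $p$ horizontally onto the curve has the same effect on $|ap|$ as moving $a$ by at most $w$. To make this precise, put
\[F(x,y)=(x-f(y))^2+y^2\qquad\text{and}\qquad e_p=p_x-f(p_y).\]
Then for $a\in\cP_1$ and $p\in\cP_2$ we have
\begin{equation}\label{eq:shift}
|ap|^2=F(a-e_p,\,p_y)\qquad\text{and}\qquad |e_p|\le w.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
For $y\ge0$, let $L_y=\{x:F(x,y)\le\delta^2\}$. This is the interval with endpoints $f(y)\pm\sqrt{\delta^2-y^2}$ if $y\le\delta$, and is empty otherwise. For a block $J$ of $\cP_2$, let $Y_J$ be the smallest interval containing its $y$-coordinates, and put
\[U_J=\bigcup_{y\in Y_J}L_y\qquad\text{and}\qquad V_J=\bigcap_{y\in Y_J}L_y.\]
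Since $f$ is continuous, each of these sets is a compact interval or is empty. Let $Z_J$ be the set of their at most four endpoints.

For a fixed $J$, only $O(1)$ blocks $I$ have a convex hull that comes within $w$ of $Z_J$, because $\cP_1$ is $u$-spaced. This accounts for $O(r_2)$ pairs.

Let $(I,J)$ be any other pair. Membership in $U_J$ and in $V_J$ is constant on the $w$-neighborhood of the convex hull of $I$. If $I$ is disjoint from $U_J$, then \eqref{eq:shift} gives $|ap|>\delta$ for all $a\in I$ and $p\in J$. If $I\subseteq V_J$, then each $a-e_p$ is interior to $L_{p_y}$, so $|ap|<\delta$. Thus $\delta$ can meet $(I,J)$ only if $I\subseteq U_J\setminus V_J$.

Now fix $I$ and one point $a\in I$. By tameness, $S=\{y:F(a,y)\le\delta^2\}$ is a union of at most $k$ intervals. If $a\in U_J\setminus V_J$, then $Y_J$ intersects both $S$ and its complement. Hence $Y_J$ has positive length and contains one of the at most $2k$ endpoints of these intervals. A number lies in at most two intervals $Y_J$ of positive length, so there are at most $4k$ choices for $J$. This accounts for at most $4kr_1$ further pairs.
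\end{proof}

\section{The matching argument}\label{sec:matching}

In this section we prove Theorem \ref{thm:curves}(a) and (b). Both proofs use the identity
\begin{equation}\label{eq:linear}
|ap|^2-a^2=-2p_x\,a+(p_x^2+p_y^2).
\end{equation}

\subsection{Few points on the line}

We use the Szemer\'edi--Trotter theorem \cite{ST83}, which states that $M$ points and $N$ lines have $O(M^{2/3}N^{2/3}+M+N)$ incidences.

\begin{proof}[Proof of Theorem \ref{thm:curves}(a)]
A point with $p_y\ge0$ is determined by its distances to two points of $\cP_1$, so $D\ge n^{1/2}$. We may therefore assume that $m$ and $n$ exceed a large constant. By discarding points of $\cP_1$, we may also assume that $m\le n^{1/2}$.

Partition $\cP_2$ into $m$ blocks of size $\Theta(n/m)$. For each block $J$, let
\[\Pi_J=\{(a,\,|ap|^2-a^2): a\in\cP_1,\ p\in J\}.\]
By \eqref{eq:linear}, the points of $J$ define $|J|$ distinct lines, each containing $m$ points of $\Pi_J$. Since $m$ is large, the Szemer\'edi--Trotter theorem gives
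\[|\Pi_J|=\Omega(\min\{m^{3/2}|J|^{1/2},\,m|J|\})=\Omega(mn^{1/2}).\]

On the other hand, distinct points of $\Pi_J$ give distinct pairs $(a,\delta)\in\cP_1\times\Delta$ for which $\delta$ meets $(\{a\},J)$. Lemma \ref{lem:blocks} with $r_1=r_2=m$ shows that $\sum_J|\Pi_J|=O(mD)$. Comparing the two estimates gives $D=\Omega(mn^{1/2})$.
\end{proof}

\subsection{A matching with small gaps}

From now until the end of Section \ref{sec:partition}, the points of $\cP_2$ have distinct $x$-coordinates. For part (b), we may assume that $m\ge3$ and $n\ge2$, by part (a) and the trivial bound $D\ge m/2$.

For $\delta\in\Delta$, let $i(\delta)$ be the position of $\delta$ when $\Delta$ is sorted. Define the \emph{gap} of a triple $(a,p,q)$ to be $\big|\,i(|ap|)-i(|aq|)\,\big|$. Put $r=\min\{m,\lfloor n/2\rfloor\}$.

\begin{lemma}\label{lem:matching}
There are a set $\cM$ of $\Theta(n)$ disjoint pairs $(p,q)$ of distinct points of $\cP_2$ and a number $G$ with $1\le G=O(D/\sqrt{nr})$, such that at least half of the triples $(a,p,q)$ with $a\in\cP_1$ and $(p,q)\in\cM$ have gap at most $G$.
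\end{lemma}

\begin{proof}
Partition $\cP_2$ into $r$ blocks of size $\Theta(n/r)$, each with at least two points. Chazelle and Welzl \cite{CW89} proved that any $\nu$ points in the plane have a spanning path such that every half-plane contains exactly one endpoint of only $O(\sqrt\nu)$ edges. By \eqref{eq:linear}, the map $p\mapsto(p_x,p_x^2+p_y^2)$ turns discs centered on the $x$-axis into half-planes. Apply their theorem to the image of each block, and let $\cM$ consist of every other edge of the resulting paths. Then a disc centered on the $x$-axis separates $O(\sqrt{n/r})$ pairs of $\cM$ in each block.

The gap of $(a,p,q)$ is the number of $\delta\in\Delta$ for which the closed disc with center $a$ and radius $\delta$ separates $p$ from $q$. If this happens for a pair in the block $J$, then $\delta$ meets $(\{a\},J)$. By Lemma \ref{lem:blocks}, each $\delta$ meets $O(m+r)=O(m)$ such pairs of blocks. So the sum of all the gaps is $O(Dm\sqrt{n/r})$, and the average gap is $O(D/\sqrt{nr})$.

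Let $G$ be twice the average gap. By Markov's inequality, at least half of the gaps are at most $G$. Since $p_x\ne q_x$, each pair has gap zero for at most one $a$. As $m\ge3$, this implies that $G\ge1$.
\end{proof}

\subsection{Counting incidences}

When $m<n$, we will need the following incidence bound.

\begin{theorem}[\cite{ANPPSS04,JJMT}]\label{thm:parabolas}
Any $M$ points and $N$ parabolas with vertical axes have $O(M^{2/3}N^{2/3}+M+N^{3/2})$ incidences.
\end{theorem}

This follows from the standard crossing-number argument (see \cite{ANPPSS04}) and the theorem of Janzer, Janzer, Methuku, and Tardos \cite{JJMT} that $N$ pseudo-parabolas can be cut into $O(N^{3/2})$ pseudo-segments. Tangencies are harmless, since a local perturbation turns each of them into two crossings while keeping all incidences.

\begin{proof}[Proof of Theorem \ref{thm:curves}(b)]
Take $\cM$ and $G$ from Lemma \ref{lem:matching}, and let
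\[\Pi=\{(\delta'^2-\delta^2,\ \delta^2): \delta,\delta'\in\Delta,\ |i(\delta)-i(\delta')|\le G\}.\]
Then
\begin{equation}\label{eq:pi}
|\Pi|\le3GD=O(D^2/\sqrt{nr}).
\end{equation}
For $(p,q)\in\cM$, consider the curve
\[\gamma_{pq}=\{(|aq|^2-|ap|^2,\ |ap|^2):a\in\RR\}.\]
Its first coordinate is a nonconstant affine function of $a$, since $p_x\ne q_x$. Its second coordinate is $(a-p_x)^2+p_y^2$. So $\gamma_{pq}$ is a parabola with a vertical axis, whose lowest point has height $p_y^2$. Let $\Gamma$ be the set of these parabolas, so that $|\Gamma|\le n$.

Every triple $(a,p,q)$ with gap at most $G$ gives an incidence between $\Pi$ and $\Gamma$. We claim that each incidence arises from $O(1)$ triples. The parabola determines $p_y$, and the point then determines $|a-p_x|$. Thus $a$ is within $w$ of one of the two numbers $f(p_y)\pm|a-p_x|$, which leaves $O(1)$ choices for $a$. There are then at most two choices for $p$, and $p$ determines $q$. Hence
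\[\cI(\Pi,\Gamma)=\Omega(mn).\]

Suppose that $m\ge n$. Two parabolas of $\Gamma$ share at most two points, so the Cauchy--Schwarz inequality gives
\[\cI(\Pi,\Gamma)^2\le|\Pi|\,(\cI(\Pi,\Gamma)+2n^2).\]
Therefore $|\Pi|=\Omega(mn)$. Since $r=\Theta(n)$, we get $D=\Omega(m^{1/2}n)$ from \eqref{eq:pi}.

Suppose that $m<n$. Theorem \ref{thm:parabolas} gives $mn=O(|\Pi|^{2/3}n^{2/3}+|\Pi|+n^{3/2})$. If the last term is the largest, then $m=O(n^{1/2})$ and part (a) gives the result. Otherwise $|\Pi|=\Omega(m^{3/2}n^{1/2})$. Since $r=\Theta(m)$, we get $D=\Omega(mn^{1/2})$ from \eqref{eq:pi}.
\end{proof}

When $m\ge n$, the blocks in Lemma \ref{lem:matching} have at most three points, and $\cM$ can be any choice of one pair per block. The bound $\Omega(n^{3/2})$ for $m=n$ therefore needs neither \cite{CW89} nor any incidence theorem.

\section{The partitioning argument}\label{sec:partition}

In this section we prove Theorem \ref{thm:curves}(c). Let $g$ be the polynomial from the definition of $k$-algebraic. Remove from $\cP_1$ the centers of the circles contained in $\cZ(g)$, of which there are at most $k$. If $m$ is bounded or $m\le n^{1/2}$, then $m^{14/13}n^{6/13}=O(mn^{1/2})$ and part (a) gives the result. So we assume that $m\ge n^{1/2}$. Part (a) and the bound $D\ge m/2$ then show that
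\begin{equation}\label{eq:trivial}
D=\Omega(\max\{m,n\}).
\end{equation}

For an integer $1\le r\le\min\{m,n\}$, partition each of $\cP_1$ and $\cP_2$ into $r$ blocks whose sizes are as equal as possible. Let $\sfE_r$ be the number of quadruples $(a,b,p,q)\in\cP_1^2\times\cP_2^2$ such that
\begin{itemize}
\item $a$ and $b$ lie in the same block, and so do $p$ and $q$;
\item $|ap|=|bq|$ and $p_y<q_y$.
\end{itemize}

\subsection{A lower bound}

\begin{lemma}\label{lem:lower}
There is a constant $c_1>0$ such that $\sfE_r\ge mn$ whenever $r\le c_1mn/D$.
\end{lemma}

\begin{proof}
Classify the $mn$ pairs $(a,p)$ by the block of $a$, the block of $p$, and the distance $|ap|$. By Lemma \ref{lem:blocks}, only $O(rD)$ classes are nonempty. By the Cauchy--Schwarz inequality, there are $\Omega(m^2n^2/(rD))$ quadruples for which $(a,p)$ and $(b,q)$ are in the same class.

Only $O(mn)$ of these quadruples have $p_y=q_y$. Indeed, given $a$ and $p$, we must have $|b-q_x|=|a-p_x|$. So $b$ is within $w$ of one of $f(p_y)\pm|a-p_x|$, and there are $O(1)$ choices for $b$ and then for $q$. By symmetry, half of the remaining quadruples have $p_y<q_y$. The lemma follows when $c_1$ is small enough.
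\end{proof}

\subsection{An upper bound}

We use a special case of an incidence bound of Sharir and Zahl \cite{SZ17}, and the planar case of a partitioning theorem of Guth \cite{Gut15}.

\begin{theorem}[Sharir--Zahl]\label{thm:sz17}
For every $\eta>0$, any $M$ points and $N$ hyperbolas of the form $(X-\alpha)^2-(Y-\beta)^2=\gamma$, with $\gamma\neq0$, have
\[O(M^{6/11}N^{9/11+\eta}+M^{2/3}N^{2/3}+M+N)\]
incidences.
\end{theorem}

\begin{theorem}[Guth]\label{thm:guth}
Given $M$ algebraic curves of bounded degree in $\RR^2$ and $\rho\ge1$, there is a nonzero polynomial $h$ of degree at most $\rho$ such that each component of $\RR^2\setminus\cZ(h)$ intersects $O(M/\rho)$ of the curves.
\end{theorem}

The curves in Theorem \ref{thm:guth} may be repeated, since we can make them distinct by adding a different generic line to each.

\begin{lemma}\label{lem:upper}
For every $\eta>0$ and $1\le\rho\le m/r$, we have
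\begin{equation}\label{eq:upper}
\sfE_r=O\left(\frac{m^{12/11}n^{18/11+2\eta}}{r^{15/11}\rho^{2/11}}+\frac{m^{4/3}n^{4/3}}{r^{4/3}}+\frac{\rho m^2}{r}+\frac{n^2}{r}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of pairs $(a,b)\in\cP_1^2$ lying in a common block. For each pair $p,q\in\cP_2$ lying in a common block and having $p_y<q_y$, let $C_{pq}$ be the hyperbola
\[(X-p_x)^2-(Y-q_x)^2=q_y^2-p_y^2.\]
Its center is $(p_x,q_x)$, so these hyperbolas are distinct. Let $\Gamma$ be the set of them. Then $\sfE_r=\cI(\Pi,\Gamma)$, with $|\Pi|\le2m^2/r$ and $|\Gamma|\le2n^2/r$.

We will group the hyperbolas according to the point $(p_y,q_y)$. For $(a,b)\in\Pi$, consider
\[\sigma_{ab}=\{(y,y')\in\RR^2:F(a,y)=F(b,y')\}.\]
Outside $O(1)$ values of $y$, the roots of $g(\cdot,y)$ form disjoint continuous branches, and $f$ follows one branch over each interval. So $f$, and hence $\sigma_{ab}$, is semialgebraic of bounded complexity. No circle centered at $b$ is contained in $\cZ(g)$, so by B\'ezout's theorem $F(b,\cdot)$ takes each value finitely often. Thus $\sigma_{ab}$ has dimension at most one, and lies in an algebraic curve of bounded degree.

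Apply Theorem \ref{thm:guth} to these curves. Call the components of $\{(y,y'):0<y<y'\}\setminus\cZ(h)$ \emph{cells}. They are components of the complement of a curve of degree at most $\rho+2$, so there are $O(\rho^2)$ of them. Each cell intersects $\sigma_{ab}$ for $O(m^2/(r\rho))$ pairs $(a,b)\in\Pi$.

For $b\in\cP_1$, define two continuous functions on $\{0\le y\le y'\}$ by
\[\Phi_b^\pm(y,y')=f(y)\pm\sqrt{(b-f(y'))^2+y'^2-y^2}.\]
Note that $a=\Phi^\pm_b(y,y')$ implies $(y,y')\in\sigma_{ab}$. The union of the cells is dense in this domain. So for each $C_{pq}\in\Gamma$ we can choose a point $z_{pq}$ in a cell, so close to $(p_y,q_y)$ that
\[|\Phi_b^\pm(z_{pq})-\Phi_b^\pm(p_y,q_y)|\le w\]
for both signs and all $b\in\cP_1$. For a cell $\omega$, let $\Gamma_\omega=\{C_{pq}:z_{pq}\in\omega\}$, and let $\Pi_\omega$ be the set of points of $\Pi$ that lie on some curve of $\Gamma_\omega$.

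\begin{claim}\label{claim:cell}
Every cell $\omega$ satisfies $|\Pi_\omega|=O(m^2/(r\rho))$.
\end{claim}

\begin{proof}
Let $(a,b)\in\Pi$ lie on $C_{pq}\in\Gamma_\omega$. For one choice of sign,
\[a=p_x\pm\sqrt{(b-q_x)^2+q_y^2-p_y^2}.\]
For $\kappa\ge0$, the function $t\mapsto\sqrt{t^2+\kappa}$ is $1$-Lipschitz. Hence
\[|a-\Phi_b^\pm(p_y,q_y)|\le|e_p|+|e_q|\le2w.\]
It follows that $a$ is within $3w$ of the set $\Phi_b^\pm(\omega)$. This set is an interval, because $\omega$ is connected.

If $a$ lies in this interval, then $\sigma_{ab}$ intersects $\omega$, which happens for $O(m^2/(r\rho))$ pairs $(a,b)$. Otherwise $a$ is within $3w$ of an endpoint of the interval. Since $\cP_1$ is $u$-spaced, this happens for $O(1)$ values of $a$ for each $b$ and each sign, and so for $O(m)$ pairs. Finally, $m\le m^2/(r\rho)$ because $\rho\le m/r$.
\end{proof}

We have $\sfE_r=\sum_\omega\cI(\Pi_\omega,\Gamma_\omega)$, and we bound each term by Theorem \ref{thm:sz17} and Claim \ref{claim:cell}. Since the sets $\Gamma_\omega$ partition $\Gamma$, H\"older's inequality gives
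\[\sum_\omega|\Gamma_\omega|^{9/11+\eta}=O\big(n^{2\eta}(n^2/r)^{9/11}\rho^{4/11}\big)
\qquad\text{and}\qquad
\sum_\omega|\Gamma_\omega|^{2/3}=O\big((n^2/r)^{2/3}\rho^{2/3}\big).\]
Summing over the $O(\rho^2)$ cells now yields \eqref{eq:upper}.
\end{proof}

\subsection{Final computations}

\begin{proof}[Proof of Theorem \ref{thm:curves}(c)]
Let $r=\lfloor c_1mn/D\rfloor$. By \eqref{eq:trivial}, we may decrease $c_1$ so that $r\le\min\{m,n\}$. If $r=0$, then $D=\Omega(mn)$ and we are done. So assume that $r\ge1$. Then $D=\Theta(mn/r)$, and $\sfE_r\ge mn$ by Lemma \ref{lem:lower}.

Set $\eta=\min\{\eps/2,1/44\}$ and
\[\rho=\min\left\{\frac mr,\ \frac{c_2nr}{m}\right\}.\]
Here $c_2>0$ is a constant so small that the third term of \eqref{eq:upper}, including its implicit constant, is at most $mn/2$. If $\rho<1$, then $r=O(m/n)$ and $D=\Omega(n^2)$. Otherwise Lemma \ref{lem:upper} applies, and one of its other three terms is $\Omega(mn)$.

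\smallskip
\textbf{Case 1} (the fourth term). Then $r=O(n/m)$, so $D=\Omega(m^2)$. This suffices, since $m^2\ge m^{14/13}n^{6/13}$ when $m\ge n^{1/2}$.

\smallskip
\textbf{Case 2} (the second term). Then $r=O((mn)^{1/4})$, so $D=\Omega(m^{3/4}n^{3/4})$.

\smallskip
\textbf{Case 3} (the first term, with $\rho=m/r$). Then $r^{13}=O(m^{-1}n^{7+22\eta})$, so $D=\Omega(m^{14/13}n^{6/13-\eps})$.

\smallskip
\textbf{Case 4} (the first term, with $\rho=c_2nr/m$). If $m\le n$, then the inequality $c_2nr/m\le m/r$ gives $r=O(m/n^{1/2})=O((mn)^{1/4})$. If $m\ge n$, then the size of the first term gives
\[r^{17}=O(m^3n^{5+22\eta})=O(m^3n^{11/2})=O((mn)^{17/4}).\]
Either way, $D=\Omega(m^{3/4}n^{3/4})$.
\end{proof}

\section{The constructions}\label{sec:constructions}

In this section we prove Theorem \ref{thm:constructions}. After scaling and reflecting, we may assume that $u=1$, that $\ell_1$ is the $x$-axis, and that $\ell_2$ is the line $y=\lambda x$ with $\lambda>0$. It is enough to construct at least the required numbers of points. For $s>0$, we have
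\begin{equation}\label{eq:instrip}
0\le h-\lambda^2s^2\le2w\lambda s\quad\Longrightarrow\quad(s,\sqrt h)\in\Strip_w(\ell_2),
\end{equation}
since the hypothesis implies that $\lambda s\le\sqrt h\le\lambda s+w$.

\subsection{A circle grid in the strip}

For part (a), we keep the portion of a circle grid of Elekes \cite{Ele95} that lies in the strip. Let $\cP_1=\{1,\dots,m\}$, and let $t=\lceil Cn^{1/2}/m\rceil$ for a large constant $C$. Let $\cP_2$ consist of the points $(s,\sqrt{v-s^2})$ with
\[s,v\in\tfrac1t\ZZ,\qquad m\le s\le2m,\qquad 0\le v-(1+\lambda^2)s^2\le2w\lambda m.\]
These points lie in the strip by \eqref{eq:instrip}, and there are at least $mt\lfloor2w\lambda mt\rfloor\ge n$ of them. Each squared distance $a^2-2as+v$ is a multiple of $1/t$ and has size $O(m^2)$. So there are $O(m^2t)$ distances, which is $O(mn^{1/2})$ when $m\le n^{1/2}$.

\subsection{Few distances with both sets spaced}

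For part (b), we place a lattice where the circles centered at $\cP_1$ are almost tangent to $\ell_2$. Let $t=\lceil\sqrt{n/m}\,\rceil$, and fix an irrational number $\theta>m$. For integers $1\le i\le m$, $1\le j\le mt$, and $1\le l\le t$, put
\[\alpha_i=\frac{\Lambda}{\theta-i}\qquad\text{and}\qquad\sigma_{jl}=\Lambda(j+\theta l).\]
The $\alpha_i$ are distinct, and so are the $\sigma_{jl}$. Choose $\Lambda$ so large that both sets are $1$-spaced.

For a large $R$, let $a_0=(1+\lambda^2)R$ and $\cP_1=\{a_0+\alpha_i:1\le i\le m\}$. Let $\cP_2$ consist of the $mt^2\ge n$ points $p$ in the upper half-plane given by
\[p_x=R+\sigma_{jl}\qquad\text{and}\qquad p_y^2=\lambda^2p_x^2-(1+\lambda^2)\sigma_{jl}^2+2\Lambda^2l.\]
Both sets are $1$-spaced. As $R\to\infty$ we have $p_y-\lambda p_x\to0$, so $\cP_2$ lies in the strip when $R$ is large enough.

For $a=a_0+\alpha_i$, expanding gives
\[|ap|^2=K_i+2\Lambda^2l-2\alpha_i\sigma_{jl}=K_i-\frac{2\Lambda^2(j+il)}{\theta-i},\]
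where $K_i$ does not depend on $j$ or $l$. Since $j+il$ is a positive integer of size at most $2mt$, there are at most $2m^2t=O(m^{3/2}n^{1/2})$ distances.

\subsection{A power saving in the balanced case}

For part (c), we use Pohoata's idea \cite{Poh26} of forcing values to be squares modulo many split primes in a number field of large degree. The additional step is to use the width of the strip to make $p_y^2$ constant modulo these primes. The arithmetic input is the following theorem of Hajir, Maire, and Ramakrishna \cite{HMR21}, in the form stated in \cite[Section 3]{Poh26}.

\begin{theorem}\label{thm:tower}
There are a constant $\kappa$, an infinite set of odd primes, and totally real number fields of arbitrarily large degree $d$ and discriminant at most $\kappa^d$, such that each of these primes splits completely in each of these fields.
\end{theorem}

Fix $t$ with $24\kappa^2(2/3)^t\le1/2$, and let $Q$ be the product of $t$ of these primes. Then $Q\ge3^t>2\kappa$. By decreasing $w$, assume that $w\lambda\le1/2$.

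Take one of the fields, and use its $d$ real embeddings to view its ring of integers $\cO$ as a lattice in $\RR^d$. This lattice has covolume at most $\kappa^{d/2}$. Multiplication is coordinatewise, and every nonzero $\beta\in\cO$ satisfies
\begin{equation}\label{eq:norm}
|\beta_1\beta_2\cdots\beta_d|\ge1.
\end{equation}
Let $S=\cO\cap[Q,3Q]^d$, which is a translate of $\cO\cap[-Q,Q]^d$. Blichfeldt's lemma and a packing argument based on \eqref{eq:norm} give
\[(Q/\sqrt\kappa)^d\le|S|\le(2Q+1)^d;\]
see \cite[Section 3]{Poh26}. By \eqref{eq:norm}, the first coordinates of the elements of $S$ are $\tau$-spaced, where $\tau=(2Q)^{1-d}$. We will build $\tau$-spaced sets in a strip of width $w\tau$. Scaling by $1/\tau$ then completes the construction.

For $s\in S$, consider the box
\[B_s=[\lambda^2s_1^2,\ \lambda^2s_1^2+w\tau\lambda Q]\times[0,Q^2]^{d-1}.\]
Its volume is $2w\lambda(Q/2)^d<Q^d$. So by \eqref{eq:norm}, it contains at most one point of any translate $v+Q\cO$. If $v$ is uniformly random in $\RR^d/Q\cO$, then the probability that it contains such a point is its volume divided by the covolume of $Q\cO$. This is at least $2w\lambda(2\sqrt\kappa)^{-d}$. We can therefore fix $v$ so that the set $S'$ of those $s\in S$ for which $B_s$ contains a point $h(s)\in v+Q\cO$ has size
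\begin{equation}\label{eq:size}
n=|S'|\ge2w\lambda\left(\frac{Q}{2\kappa}\right)^d.
\end{equation}
In particular, $n\to\infty$ as $d\to\infty$. Define
\[\cP_1=\{(s_1,0):s\in S'\}\qquad\text{and}\qquad\cP_2=\{(s_1,\sqrt{h(s)_1}):s\in S'\}.\]
Both sets are $\tau$-spaced, and $\cP_2\subseteq\Strip_{w\tau}(\ell_2)$ by \eqref{eq:instrip}.

Every squared distance is the first coordinate of a vector $(a-s)^2+h(s)$ with $a,s\in S'$. Such a vector lies in the box
\[[0,(5+9\lambda^2)Q^2]\times[0,5Q^2]^{d-1},\]
and has the form $v+\xi$, where $\xi\in\cO$ is a square modulo $Q\cO$. Since the primes dividing $Q$ split completely, the number of square classes modulo $Q\cO$ is
\[\prod_{\pi\mid Q}\left(\frac{\pi+1}{2}\right)^d\le\big((2/3)^tQ\big)^d,\]
where $\pi$ runs over these primes. By \eqref{eq:norm}, two elements of one class differ by at least $Q$ in some coordinate. So each class contributes $O((5Q+1)^d)=O((6Q)^d)$ vectors to the box. Using \eqref{eq:size}, we obtain
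\[|\Delta(\cP_1,\cP_2)|=O\big((6(2/3)^tQ^2)^d\big)=O\big((24\kappa^2(2/3)^t)^d\,n^2\big)=O(2^{-d}n^2).\]
Finally, $n\le(2Q+1)^d$, so $2^{-d}\le n^{-c}$ with $c=1/\log_2(2Q+1)$. This proves part (c) and completes the proof of Theorem \ref{thm:constructions}.

\end{document}
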